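# Critical Global Well-posedness and Sharp Sobolev Thresholds for the Cutoff Boltzmann Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 3D cutoff Boltzmann equation near vacuum for all potentials $-2<\gamma\le1$. We prove global existence, uniqueness, continuous dependence and scattering for non-negative data that have only the critical half derivative and are small in a scaling- and Galilean-invariant norm. For $\gamma<1$ our velocity weight is optimal: at the endpoint weight, a small smooth datum has two global solutions. We also find all $s>\frac12$ for which the problem is globally well-posed in polynomially weighted $H^s_x$. This happens exactly when $\gamma<\frac12$ and $s\ge1$, or $\gamma=\frac12$ and $s>1$. In every other case there is norm inflation.

## 1. Introduction

The Boltzmann equation governs a rarefied gas under free streaming and binary collisions. Near vacuum, dispersion should prevail over collisions, and it is natural to ask how little must be assumed on the datum for this to happen. We study this question in Sobolev spaces for

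$$
(\partial_t+v\cdot\nabla_x)f=Q(f,f),\qquad f(0)=f_0\ge0,\qquad (x,v)\in\mathbb R^3\times\mathbb R^3. \tag{1.1}
$$

Here $Q(f,g)=Q^+(f,g)-fA[g]$, with

$$
Q^+(f,g)=\int_{\mathbb S^2}\int_{\mathbb R^3}f(v^*)g(u^*)|u-v|^\gamma\,\mathbf b(\cos\theta)\,du\,d\omega,\qquad A[g]=\kappa\int_{\mathbb R^3}|u-v|^\gamma g(u)\,du .
$$

We use $v^*=v+(\omega\cdot(u-v))\omega$, $u^*=u+v-v^*$ and $\cos\theta=\omega\cdot\frac{u-v}{|u-v|}$. We assume Grad's cutoff $0\le\mathbf b(\cos\theta)\le C|\cos\theta|$, and $\kappa=\int_{\mathbb S^2}\mathbf b\,d\omega>0$.

The equation is invariant under Galilean transformations and under $f\mapsto\lambda\mu^{2+\gamma}f(\lambda t/\mu,\lambda x,\mu v)$. The critical regularity in $L^2_x$ is therefore $\frac12$. We write $\|h\|_{L^{\ell,r}_vE_x}=\|\langle v\rangle^r\|h(\cdot,v)\|_E\|_{L^\ell}$.

The near-vacuum theory goes back to Illner and Shinbrot [13], who built on [14]. T. Chen, Denlinger and Pavlović obtained local well-posedness for $s>1$ in [2], and a 2D global result under critical smallness in [3]. For $s<1$, norm deflation and ill-posedness were established by X. Chen and Holmer [5], and for further kernels in [6, 4].

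Our starting point is the theorem of X. Chen, Shen and Zhang [7]. For $-\frac12\le\gamma\le0$ and $s>1$, they proved global well-posedness in $L^{2,s+\gamma}_vH^s_x$, with scattering, for non-negative data small in $L^{2,1/2+\gamma}_vH^{1/2}_x$. Their theorem does not cover $s=1$, and they left hard potentials as an open problem.

Small global solutions are now known in other spaces for all $-2<\gamma\le1$.

- He and Jiang [10] and He, Jiang, Kuo and Liang [11] treat $-1\le\gamma\le1$ in weighted $L^3_{x,v}$.
- Chou, He, Jiang and Spector [8] treat $-2<\gamma<-1$ using regularity along $\nabla_x+\nabla_v$.
- Hu, Liu, Peng and Zhou [12] use Besov spaces with the weight $\langle x-v\rangle^l$.

In these four papers, the small norm respects both scalings only when $\gamma=-1$. Critical results are also known for hard spheres in $L^1_vW^{2,1}_x$, by Niesdroy [18], and for self-similar solutions with Maxwell molecules [17].

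To state our results, put

$$
p=\frac3{2+\gamma}\in[1,\infty),\qquad X=L^p_{*,v}\dot H^{1/2}_x,
$$

where $L^p_*=L^{p,\infty}$ for $p>1$ and $L^1_*=L^1$. The norm of $X$ is invariant under all the symmetries above. For $m\ge p$, put

$$
Y^s_r=L^{m,r}_vH^s_x,\qquad r_*=\frac52+\gamma-\frac3m\ge\frac12 .
$$

Hölder's inequality gives $Y^s_{r_*}\subset L^p_vH^s_x$. If $m=2$, then $r_*=1+\gamma$.

**Theorem 1.1 (Main Theorem).** *Let $-2<\gamma\le1$ and $m=\max\{2,p\}$. There is $\eta>0$ such that the following holds for every $r>r_*$ and for non-negative data with $\|f_0\|_X\le\eta$.*

1. *If $f_0\in Y^{1/2}_r$, then (1.1) has a unique global solution. It depends continuously on $f_0$ and scatters.*
2. *For $s>\frac12$, the problem is globally well-posed in $Y^s_r$ if and only if*
$$
\gamma<\tfrac12\ \text{ and }\ s\ge1,\qquad\text{or}\qquad\gamma=\tfrac12\ \text{ and }\ s>1. \tag{1.2}
$$

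*If $\gamma<1$, uniqueness fails at $r=r_*$, even for small smooth data.*

**Remark.** For $-\frac12\le\gamma<1$, Hölder's inequality in Lorentz spaces gives $\|f_0\|_X\lesssim\||v|^{1/2+\gamma}|\nabla_x|^{1/2}f_0\|_{L^2}$. The main theorem of [7] is thus the special case $-\frac12\le\gamma\le0$, $s>1$, $r=s+\gamma$ of Theorems 1.2 and 1.3 below.

The next three theorems make Theorem 1.1 precise. Let $S(t)=e^{-tv\cdot\nabla_x}$ and $f^\#(t,x,v)=f(t,x+tv,v)$. A *solution* is a function $f\ge0$ such that, for a.e. $(x,v)$, both $Q^+(f,f)^\#$ and $A[f]^\#$ are integrable on bounded time intervals and $f^\#(t)=f_0+\int_0^tQ(f,f)^\#$.

We call $m<\infty$ *admissible* if

$$
m\ge p,\qquad m>\tfrac32,\qquad \tfrac1m>\tfrac1p-\tfrac12 .
$$

For $\gamma<1$, the exponent $\max\{2,p\}$ is admissible. For $\gamma=1$ we use $m=\frac74$, noting that $L^{2,r}_v$ with $r>2$ embeds in $L_v^{7/4,r'}$ for some $r'$ above the corresponding $r_*$.

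**Theorem 1.2.** *Let $-2<\gamma\le1$ and let $m$ be admissible. There is $\eta=\eta(\gamma,\mathbf b,m)>0$ with the following property. Suppose that $r>r_*$ and $0\le f_0\le F$, where $F\in Y^{1/2}_r$ and $\|F\|_X\le\eta$. Let $E=L^{m,r}_v(L^2_x\cap L^3_x)$.*

1. *(Existence) There is a solution $f\in C([0,\infty);E)$, and $f^\#(t)\le G$ for a fixed $G\in Y^{1/2}_r$.*
2. *(Uniqueness) On any $[0,T]$, it is the only solution for which $\sup_tf^\#$ is bounded by a function in $L^p_vH^{1/2}_x$.*
3. *(Scattering) There is $f_+\in E$ with $\|f(t)-S(t)f_+\|_E\to0$ as $t\to\infty$.*
4. *(Continuity) On the non-negative data with $\|f_0\|_X\le\eta$, the map $f_0\mapsto f$ is continuous from $Y^{1/2}_r$ to $L^\infty(0,\infty;E)$.*
5. *(Mass) We have $\|f(t)\|_{L^1}\le\|f_0\|_{L^1}$, with equality if $r>3-\frac3m+\max\{\gamma,0\}$.*

The uniqueness class involves no smallness. It contains every solution with $Q^+(f,f)\in L^1(0,T;L^p_vH^{1/2}_x)$.

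**Theorem 1.3.** *Assume (1.2), and let $m=\max\{2,p\}$ and $r>r_*$. If $0\le f_0\in Y^s_r$ and $\|f_0\|_X\le\eta$, then $f\in C([0,\infty);Y^s_r)$. For each $T$, the solution map is continuous into $C([0,T];Y^s_r)$, and it is Lipschitz on bounded sets if $s>1$. The solution scatters in $L^{m,r}_vL^\ell_x$ whenever $\ell<\infty$ and $H^s\subset L^\ell$.*

**Theorem 1.4.** *Let $-2<\gamma\le1$, $m=\max\{2,p\}$ and $\delta>0$.*

1. *(Non-uniqueness) If $\gamma<1$, there is a smooth $0\le f_0\in\bigcap_sY^s_{r_*}$ with $\|f_0\|_{Y^{1/2}_{r_*}}\le\delta$ that has two different global solutions. Both satisfy $f^\#\le G$ for some $G\in Y^2_{r_*}$.*
2. *(Norm inflation) Suppose that $r>r_*$, $s>\frac12$, and (1.2) fails. For each $T>0$ there is $0\le f_0\in C_c^\infty$ with $\|f_0\|_{Y^s_r}\le\delta$ and $\|f(T)\|_{Y^s_r}\ge1/\delta$.*

**Remark.** We do not treat $\gamma\le-2$, where the collision frequency of a free solution ceases to be integrable along trajectories. We do not decide whether the weight is optimal for uniqueness at $\gamma=1$. We also do not claim that our data classes contain those of [8, 10, 11, 12, 17, 18]. The datum in Theorem 1.4(1) has infinite mass and unbounded velocities, unlike the periodic hard-sphere example of non-uniqueness in [19].

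### 1.1. Outline of Proof

**Step 1.** In Section 2 we construct a time-independent upper bound for $f^\#$, as in [13]. The idea of treating the gain term alone at critical regularity is taken from [3, 7]. Our bilinear estimate comes from the Loomis–Whitney inequality [16] in the plane of each collision, and it covers all $\gamma$ at once.

**Step 2.** In Sections 3 and 4 we solve the full equation by contraction under this bound. As in [10], differences are measured in a different space from the data. The X-ray transform controls the loss term there, using only the critical half derivative.

**Step 3.** In Section 5 we propagate regularity. At $s=1$ we keep $A[f]\ge0$ as a damping term, so no $L^\infty$ bound on it is needed.

**Step 4.** In Section 6 we construct beams of small norm that absorb a prescribed part of the gas. They are inspired by the focusing tubes of [5]. An infinite chain of beams, each absorbing the previous one, gives non-uniqueness.

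Throughout, $m$ is admissible and $\eta$ is small in terms of $\gamma,\mathbf b,m$. For dyadic $N$, the projection $P_{\le N}$ in $x$ has symbol $\varphi(\xi/N)$, where $\varphi$ is smooth, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. With $P_{>N}=1-P_{\le N}$, we have for $s>0$

$$
\|h\|_{\dot H^s}^2\sim\sum_{N\in2^{\mathbb Z}}N^{2s}\|P_{>N}h\|_2^2,\qquad P_{>N}(fg)=P_{>N}\big(P_{>N/8}f\cdot g+P_{\le N/8}f\cdot P_{>N/8}g\big). \tag{1.3}
$$

## 2. The Gain-term-only Boltzmann Equation

Write $v_1=v^*=v+a_1$ and $v_2=u^*=v+a_2$. Then $a_1\perp a_2$ and $u=v+a_1+a_2$. Let $a_i=\rho_i\alpha_i$, where $O=(\alpha_1,\alpha_2,n)\in SO(3)$, and let $R=|a_1-a_2|=|u-v|$. Up to a constant, $du\,d\omega$ becomes $\rho_2\,d\rho_1d\rho_2dO$, and $|\cos\theta|=\rho_1/R$.

For a time interval $I$, define

$$
\begin{aligned}
\mathcal B_I(F,G)&=C_0\int_I\int F(x-ta_1,v_1)\,G(x-ta_2,v_2)\,\rho_1\rho_2R^{\gamma-1}\,d\rho_1d\rho_2dO\,dt,\\
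\mathcal A_IG&=\kappa\int_I\int|u-v|^\gamma\,G(x+t(v-u),u)\,du\,dt .
\end{aligned}
$$

We omit $I$ when $I=\mathbb R$. The form $\mathcal B_I$ is symmetric. For a suitable $C_0$, if $|f^\#|\le F$ and $|g^\#|\le G$ on $I$, then

$$
\int_I|Q^+(f,g)^\#|\,dt\le\mathcal B_I(F,G),\qquad\int_I|A[g]^\#|\,dt\le\mathcal A_IG. \tag{2.1}
$$

As in [7], weights are handled through conservation of energy:

$$
\langle v\rangle^2\le\langle v_1\rangle^2+\langle v_2\rangle^2. \tag{2.2}
$$

### 2.1. Convolution Estimates in the Velocity Variable

An *angular factor* is a function $\phi(u,n)\ge0$ such that $\phi(u,\cdot)^2$ has mean at most $1$ on every great circle. Set

$$
\mathcal Q_\sigma(f_1,f_2)(v)=\int f_1(v_1)f_2(v_2)\,\phi(v_2,n)\,(\rho_1\rho_2)^{1/2}R^{3\sigma-3}\,d\rho_1d\rho_2dO .
$$

The factor $\phi$ may change between occurrences, and all bounds are uniform in it. The next lemma is a variant of the inequalities of [1]; compare also [8, Proposition 2.5].

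**Lemma 2.1.**

1. *Let $0<\sigma<1$ and $1<q_0,q_1,q_2<\infty$. Assume $\frac1{q_1}+\frac1{q_2}=\frac1{q_0}+\sigma$ and $\frac1{q_1},\frac1{q_2}<\frac1{q_0}+\frac12$. Then $\mathcal Q_\sigma$ maps $L^{q_1,s_1}\times L^{q_2,s_2}$ boundedly to $L^{q_0,s_0}$, provided $1\le s_i\le\infty$ and $\frac1{s_1}+\frac1{s_2}\ge\frac1{s_0}$.*
2. *Let $\frac12\le\mu<1$, $1\le\ell\le2$ and $\ell<\frac3{2-\mu}$. The operator with kernel $\phi\,(\rho_1\rho_2)^\mu R^{1-2\mu}$ maps $L^\ell\times L^1$ and $L^1\times L^\ell$ boundedly to $L^\ell$. For $\mu=\frac12$ this operator is $\mathcal Q_1$.*

*Proof.* For fixed $\rho_1,\rho_2$, each of $a_1$, $a_2$, $a_1-a_2$ has a uniformly distributed direction. Given that vector, $n$ is uniformly distributed on the great circle orthogonal to it.

(1) Consider a dyadic block $\rho_i\in[R_i,2R_i)$, and let $\bar R=\max\{R_1,R_2\}$. Let $d\pi$ be $d\rho_1d\rho_2dO$ on this block, normalized to have mass one. Under $\pi$, the vectors $a_1$, $a_2$, $a_1-a_2$ have densities bounded by $CR_1^{-3}$, $CR_2^{-3}$, $C\bar R^{-3}$. For sets $E_i$ and $l=0,1,2$, put

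$$
J_l=\iint\phi(v_2,n)^l\,1_{E_1}(v_1)1_{E_2}(v_2)1_{E_3}(v)\,d\pi\,dv .
$$

Drop one indicator and average in $n$, with $(v_1,v_2)$ or $(v_2,v)$ fixed. This gives

$$
J_0,J_2\lesssim\Lambda:=\min\big\{|E_1|,\ |E_2|,\ |E_3|,\ |E_1||E_2|\bar R^{-3},\ |E_2||E_3|R_2^{-3}\big\}.
$$

In addition, $J_0\lesssim|E_1||E_3|R_1^{-3}$.

Let $(x_1,x_2,x_3)$ be close to $(\frac1{q_1},\frac1{q_2},1-\frac1{q_0})$, and let $\sigma'=x_1+x_2+x_3-1\in(0,1)$. Define

$$
\lambda_{13}=(x_1+x_3-1)_+,\quad\lambda_{23}=(x_2+x_3-1)_+,\quad\lambda_{12}=\sigma'-\lambda_{13}-\lambda_{23},\quad\lambda_i=x_i-\sum_{j\ne i}\lambda_{ij},
$$

with $\lambda_{ji}=\lambda_{ij}$. These six numbers are non-negative and sum to $1$. By hypothesis, $\lambda_{13},\lambda_{23}<\frac12$. Hence

$$
J_1\le(J_0J_2)^{1/2}\lesssim\Lambda^{1-\lambda_{13}}\big(|E_1||E_3|R_1^{-3}\big)^{\lambda_{13}}\le\bar R^{-3\lambda_{12}}R_1^{-3\lambda_{13}}R_2^{-3\lambda_{23}}\prod_i|E_i|^{x_i}.
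$$

Multiply by $(R_1R_2)^{3/2}\bar R^{3\sigma-3}$ and sum over the blocks with a given $\bar R$. The result is at most $C\bar R^{3(\sigma-\sigma')}\prod|E_i|^{x_i}$. Lemma A.2 and duality give (1).

(2) Let $d\nu=(\rho_1\rho_2)^\mu R^{1-2\mu}d\rho_1d\rho_2dO$. In polar coordinates for $(\rho_1,\rho_2)$, this is $(\cos\vartheta\sin\vartheta)^\mu R^2\,dR\,d\vartheta\,dO$. Thus, for $0\le\beta\ell<1+\mu$,

$$
\iint(R/\rho_2)^{\beta\ell}\phi^\ell\,|f_1(v_1)|^\ell|f_2(v_2)|\,d\nu\,dv\lesssim\|f_1\|_\ell^\ell\|f_2\|_1 .
$$

This settles $\ell=1$. If $\beta\ell'>2-\mu$, integrating first in $\rho_1$ gives

$$
\int(\rho_2/R)^{\beta\ell'}|f_2(v_2)|\,d\nu\lesssim\|f_2\|_1 .
$$

Since $\ell<3/(2-\mu)$, some $\beta$ meets both conditions. Hölder's inequality for the measure $|f_2|d\nu$ proves the first bound. The second follows by exchanging the indices, because $\phi$ is averaged with both $v_1$ and $v_2$ fixed. ∎

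In particular, $\mathcal Q_{1/p}$ maps $L^p_*\times L^p_*$ to $L^p_*$. If $\ell=p$, or if $1<\ell<\infty$ and $\frac1\ell>\frac1p-\frac12$, then

$$
\|\mathcal Q_{1/p}(f_1,f_2)\|_\ell+\|\mathcal Q_{1/p}(f_2,f_1)\|_\ell\lesssim\|f_1\|_\ell\|f_2\|_{L^p_*}. \tag{2.3}
$$

### 2.2. Scaling-invariant Bilinear Estimate

**Lemma 2.2.** *Pointwise in $v$, and uniformly in $I$ and in $\frac12\le s\le2$,*

$$
\|\mathcal B_I(f,g)\|_{L^2_x}\lesssim\mathcal Q_{1/p}\big(\|f\|_{L^2_x},\|g\|_{\dot H^{1/2}_x}\big), \tag{2.4}
$$

$$
\|\mathcal B_I(f,g)\|_{\dot H^s_x}\lesssim\mathcal Q_{1/p}\big(\|f\|_{\dot H^s_x},\|g\|_{\dot H^{1/2}_x}\big)+\mathcal Q_{1/p}\big(\|g\|_{\dot H^s_x},\|f\|_{\dot H^{1/2}_x}\big). \tag{2.5}
$$

*Here $f(\cdot,v)$ and $g(\cdot,v)$ are assumed to lie in $L^2$ for a.e. $v$.*

*Proof.* Fix the velocities and let $h(x)=\int_If(x-ta_1)g(x-ta_2)\,dt$. Use coordinates $(y_1,y_2,z)$ in the frame $O$. By Cauchy–Schwarz,

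$$
|h|^2\le\frac1{\rho_1\rho_2}\int_{y_1-\rho_1I}|f(y_1',y_2,z)|^2dy_1'\int_{y_2-\rho_2I}|g(y_1,y_2',z)|^2dy_2'. \tag{2.6}
$$

Extend both integrals to $\mathbb R$ and integrate in $x$. This gives

$$
\|h\|_2\le(\rho_1\rho_2)^{-1/2}\|f\|_2\,[g]_n,
$$

where $[g]_n$ is the essential supremum of the $L^2$ norms of $g$ on planes orthogonal to $n$. By Lemma A.1, $[g(\cdot,u)]_n\le C\phi(u,n)\|g(\cdot,u)\|_{\dot H^{1/2}}$ for an angular factor $\phi$. Minkowski's inequality gives (2.4).

Since $[P_{\le N}f]_n\lesssim[f]_n$, the same bound and (1.3) give

$$
\|h\|_{\dot H^s}\lesssim(\rho_1\rho_2)^{-1/2}\big(\|f\|_{\dot H^s}[g]_n+\|g\|_{\dot H^s}[f]_n\big).
$$

This proves (2.5). ∎

Combining this with (2.2) and (2.3), we obtain for $r\ge0$

$$
\|\mathcal B_I(f,g)\|_X\lesssim\|f\|_X\|g\|_X,\qquad\|\mathcal B_I(f,g)\|_{Y^0_r}\lesssim2^{r/2}\big(\|f\|_{Y^0_r}\|g\|_X+\|f\|_X\|g\|_{Y^0_r}\big). \tag{2.7}
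$$

### 2.3. A Global Barrier

**Proposition 2.3.** *Let $0\le F\in Y^{1/2}_{r_*}$ and $\|F\|_X\le2\eta$. There is a function $G=\mathcal G(F)\ge0$, increasing in $F$, such that*

$$
G=F+\mathcal B(G,G),\qquad\|G\|_X\le2\|F\|_X .
$$

*For $r\ge0$ and $s\in\{0,\frac12\}$, we have $\|G\|_{Y^s_r}\lesssim_r\|F\|_{Y^s_r}$. For $r\ge r_*$ and $\frac12\le s\le2$, we have $\|G\|_{Y^s_r}\lesssim_r\|F\|_{Y^s_r}(1+\|F\|_{Y^{1/2}_r})$.*

*Proof.* Call $F$ the term of degree $1$. The terms of degree $n$ are the expressions $\mathcal B(T,T')$, where $T$ and $T'$ have degrees $j$ and $n-j$. There are at most $4^n$ of them. Let $G$ be the sum of all terms. Then $G=F+\mathcal B(G,G)$, and $G$ increases with $F$.

Put $w_n=(\langle v\rangle^2/n)^{r/2}$. By (2.2), $w_n(v)\le w_j(v_1)+w_{n-j}(v_2)$. Let $\lambda=C\|F\|_X$, with $C$ large and independent of $r$. Using (2.3)–(2.5), induction on $n$ shows that each term $T$ of degree $n$ satisfies $\|T\|_X\le\lambda^{n-1}\|F\|_X$ and

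$$
\begin{aligned}
\|w_nT\|_{L^m_v\dot H^s_x}&\le n\lambda^{n-1}\|F\|_{Y^s_r}&&(s=0,\tfrac12),\\
\|T\|_{L^p_*\dot H^s_x}&\le n\lambda^{n-1}\|F\|_{L^p_*\dot H^s_x}&&(\tfrac12\le s\le2),\\
\|w_nT\|_{L^m_v\dot H^s_x}&\le n\lambda^{n-1}\|F\|_{Y^s_r}+Cn(n-1)\lambda^{n-2}\|F\|_{Y^{1/2}_r}\|F\|_{L^p_*\dot H^s_x}&&(\tfrac12\le s\le2).
\end{aligned}
$$

For $s=0$, the factor carrying the weight is placed in $L^2_x$. The last term arises when the weight and the derivative fall on different factors. Since $\sum_n4^nn^{2+r/2}\lambda^n<\infty$ for all $r$ once $\eta$ is small, the estimates follow. ∎

## 3. Global Existence of the Boltzmann Equation

Given $r>r_*$, fix $0<\varepsilon\le\frac14$ with $r_0:=r_*+2\varepsilon\le r$. We measure differences of solutions in

$$
Z=L^{q,k}_vL^2_x,\qquad\frac1q=\frac1m+\frac13,\qquad k=r_*-1+\varepsilon .
$$

Then $1<q<3$, $-\frac12<k<3$ and $k+\frac3q=\frac52+\gamma+\varepsilon$. Hölder's inequality gives

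$$
Y^0_{r_0}\subset Z\subset L^{1,\gamma-1/2}_vL^2_x. \tag{3.1}
$$

### 3.1. Estimate for the Loss Term

**Lemma 3.1.** *Let $\delta_0=\min\{\frac12,1-\gamma\}\ge0$. Then $\|G\,\mathcal AW\|_Z\lesssim\|G\|_{Y^{1/2}_{r_0-\delta_0}}\|W\|_Z$ for $W\ge0$.*

*Proof.* Let $\mathcal R_\omega h(x)=\int_{\mathbb R}h(x+t\omega)\,dt$. With $\omega=\frac{u-v}{|u-v|}$,

$$
\mathcal AW=\kappa\int|u-v|^{\gamma-1}\mathcal R_\omega W(x,u)\,du .
$$

Apply $\dot H^{1/2}(\mathbb R^2)\subset L^4(\mathbb R^2)$ on the planes orthogonal to $\omega$. This gives

$$
\|g\,\mathcal R_\omega h\|_{L^2(\mathbb R^3)}\lesssim\|g\|_{\dot H^{1/2}}\|\mathcal R_\omega h\|_{L^4(\omega^\perp)} .
$$

Let $w(u)=\|W(\cdot,u)\|_2$. By Theorem A.3, $\|\mathcal R_\omega W(\cdot,u)\|_{L^4(\omega^\perp)}=w(u)\phi(u,\omega)$, where now $\|\phi(u,\cdot)\|_{L^4(\mathbb S^2)}\lesssim1$. By Hölder's inequality in $v$, it suffices to prove

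$$
\Big\|\langle v\rangle^{\delta_0-1-\varepsilon}\int|u-v|^{\gamma-1}\phi(u,\omega)w(u)\,du\Big\|_{L^3_v}\lesssim\|w\|_{L^{q,k}} .
$$

**Case A: $|u-v|\le\langle v\rangle/2$.** Here $\langle u\rangle\sim\langle v\rangle$, and

$$
\langle v\rangle^{\delta_0-1-\varepsilon}|u-v|^{\gamma-1}\lesssim\langle u\rangle^k|u-v|^{3/m-3}.
$$

So we need the kernel $|u-v|^{3/m-3}\phi$ to map $L^q$ to $L^3$. For fixed $u$ we have $\int_{|u-v|\sim\lambda}\phi^4dv\lesssim\lambda^3$. Hölder's inequality then gives

$$
\lambda^{-3}\iint_{|u-v|\sim\lambda}\phi\,1_{E_1}(u)1_{E_2}(v)\,du\,dv\lesssim\lambda^{3(1-x_1-x_2)}|E_1|^{x_1}|E_2|^{x_2}
$$

for $(x_1,x_2)=(1,0)$, $(\frac14,\frac34)$ and $(1,\frac34)$. The bound therefore holds on the triangle with these vertices. The point $(\frac1q,\frac23)$ is interior, so Lemma A.2 applies.

**Case B: $|u-v|>\langle v\rangle/2$.** Here $|u-v|\sim\langle u\rangle+\langle v\rangle$. Consider a dyadic shell $\langle v\rangle\sim M$. Polar coordinates centered at $u$ give $\int_{\langle v\rangle\sim M}\phi^4dv\lesssim M(M+|u|)^2$. The $L^3_v$ norm of $\phi$ on the shell is thus at most $CM^{1/2}(M+|u|)^{1/2}$.

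By Minkowski's inequality, the shell contributes at most

$$
C\int M^{\delta_0-\frac12-\varepsilon}(M+\langle u\rangle)^{\gamma-\frac12}w(u)\,du\lesssim M^{-\varepsilon}\int\langle u\rangle^{\gamma-\frac12}w(u)\,du .
$$

Sum over $M\ge1$ and use (3.1). ∎

Taking $G$ to be a Gaussian shows that $\mathcal AW<\infty$ a.e. for $W\in Z$. It also shows that $\mathcal AW_n\to0$ locally in measure if $W_n\to0$ in $Z$.

Call a function *regular* if it has bounded support in $v$ and is bounded in $H^2_x$. Regular functions are dense in $Y^{1/2}_{r_0}$ and in $L^p_vH^{1/2}_x$.

**Lemma 3.2.** *Let $0\le G\in Y^{1/2}_{r_0}$ and $\mathcal N_IW=2\mathcal B_I(W,G)+G\mathcal A_IW$. Then $\|\mathcal N_I\|_{Z\to Z}\lesssim\|G\|_{Y^{1/2}_{r_0}}$. If $\|G\|_X\le4\eta$, there are $t_0>0$ and an equivalent monotone norm on $Z$ for which $\|\mathcal N_I\|\le\frac14$ whenever $|I|\le t_0$.*

*Proof.* We begin with the gain term, using (2.4).

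Suppose $k<0$, and let $\nu=1-r_*\in(0,\frac12]$. Then $\langle v\rangle^k\le\langle v_1\rangle^k(1+R^\nu|v|^{-\nu})$. The first summand is handled by (2.3). For the second, use Lemma 2.1(1) with

$$
\sigma=\frac1p+\frac\nu3=\frac1m+\frac16<1,\qquad\frac1{q_0}=\frac1q-\frac\nu3>\frac1m .
$$

It gives $\mathcal Q_\sigma:L^q\times L^{p,\infty}\to L^{q_0,q}$, and multiplication by $|v|^{-\nu}$ maps $L^{q_0,q}$ to $L^q$. Hence $\|\mathcal B(W,G)\|_Z\le C\|G\|_X\|W\|_Z$, with $C$ independent of $\varepsilon$.

Suppose $k\ge0$. Let $Z_1=L^{\min\{p,q\}}_vL^2_x$, so that $Z\subset Z_1$. We also have $L^{m,r_0}\subset L^{\max\{p,q\},k}$. By (2.2) and (2.3),

$$
\begin{aligned}
\|\mathcal B(W,G)\|_{Z_1}&\le C\|G\|_X\|W\|_{Z_1},\\
\|\mathcal B(W,G)\|_Z&\le C\|G\|_X\|W\|_Z+C_\varepsilon\|G\|_{Y^{1/2}_{r_0}}\|W\|_{Z_1}.
\end{aligned}
$$

In this case use the norm $\|\cdot\|_{Z_1}+c\|\cdot\|_Z$, with $c>0$ small in terms of $G$ and $\varepsilon$. In both cases the gain part of $\mathcal N_I$ has norm at most $C\eta\le\frac18$.

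For the loss term, write $G=G_1+G_2$ with $G_1$ regular and $G_2$ small in $Y^{1/2}_{r_0}$. Lemma 3.1 handles $G_2$. By (A.1), Young's inequality and (3.1),

$$
\|G_1\mathcal A_IW\|_Z\lesssim_{G_1}|I|^{1/2}\Big\|\int|u-v|^{\gamma-\frac12}\|W(\cdot,u)\|_2\,du\Big\|_{L^q(\operatorname{supp}_vG_1)}\lesssim_{G_1}|I|^{1/2}\|W\|_Z .
$$

Now choose $t_0$ small. ∎

### 3.2. Existence and Scattering

Let $\mathcal D_f(\tau,t)=\exp(-\int_\tau^tA[f]^\#)\in[0,1]$. Equation (1.1) is equivalent to $f^\#=\Psi_{f_0}f$, where

$$
\Psi_{f_0}f(t)=\mathcal D_f(0,t)f_0+\int_0^t\mathcal D_f(\tau,t)\,Q^+(f,f)^\#(\tau)\,d\tau .
$$

**Proposition 3.3.** *Let $0\le f_0\le F\in Y^{1/2}_{r_0}$, $\|F\|_X\le2\eta$ and $G=\mathcal G(F)$. On any $[0,T]$, and on $[0,\infty)$, there is exactly one solution with $f^\#\le G$. If $0\le g^\#\le G$ and $g^\#$ is piecewise continuous in time, then*

$$
\Big\|\sup_{t\le T}|f^\#-g^\#|\Big\|_Z\le C(T,G)\Big\|\sup_{t\le T}|\Psi_{f_0}g-g^\#|\Big\|_Z. \tag{3.2}
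$$

*One may take $C(T,G)=2$ if $\|G\|_{Y^{1/2}_{r_0}}$ is small enough.*

*Proof.* Consider the functions with $0\le f^\#\le G$ for which $f^\#$ is continuous in $t$ for a.e. $(x,v)$. With the norm of Lemma 3.2, they form a complete metric space under

$$
d(f,g)=\sum_{j\ge1}4^{-j}\|W_j\|,\qquad W_j=\sup_{t\le jt_0}|f^\#-g^\#| .
$$

The map $\Psi_{f_0}$ preserves this space, because $F+\mathcal B(G,G)=G$ and $\mathcal AG<\infty$ a.e.

We have $|\mathcal D_f-\mathcal D_g|\le\int_0^tA[|f-g|]^\#$. By (2.1), it follows that

$$
\sup_{t\le jt_0}|\Psi_{f_0}f-\Psi_{f_0}g|\le\sum_{i\le j}\mathcal N_{[(i-1)t_0,\,it_0]}W_i .
$$

So $\Psi_{f_0}$ contracts $d$ by the factor $\frac13$. The same computation on $[0,T]$ gives uniqueness there and (3.2). If $G$ is small in $Y^{1/2}_{r_0}$, then $\|\mathcal N_{[0,T]}\|_{Z\to Z}\le\frac12$, which gives the last assertion. ∎

If $g$ is the solution with datum $g_0\le F$, then (3.2) gives

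$$
\Big\|\sup_{t\le T}|f^\#-g^\#|\Big\|_Z\le C(T,G)\|f_0-g_0\|_Z. \tag{3.3}
$$

*Proof of Theorem 1.2(1), (3) and (5).* We have $G\in Y^{1/2}_r\subset E$, and $S(t)$ is a strongly continuous group of isometries of $E$. Dominated convergence gives $f\in C([0,\infty);E)$. Moreover,

$$
\sup_{t\ge T}|f^\#(t)-f^\#(T)|\le\min\{G,\ \mathcal N_{[T,\infty)}G\}. \tag{3.4}
$$

The right side tends to $0$ a.e., and hence in $E$. This proves scattering.

Suppose $r>3-\frac3m+\max\{\gamma,0\}$. Then $g=\|G\|_{L^2_x}$ lies in $L^{1,\max\{\gamma,0\}}\cap L^m$. Therefore

$$
\int_0^T\!\!\iint fA[f]\le\kappa T\iint|u-v|^\gamma g(u)g(v)\,du\,dv<\infty .
$$

For $\gamma<0$ we used the Hardy–Littlewood–Sobolev inequality and $\frac6{6+\gamma}<m$. The gain and loss terms thus have the same finite integral, and mass is conserved.

In general, apply this to $f_01_{|v|\le N}\le F1_{|v|\le N}$. Then let $N\to\infty$, using (3.3) and Fatou's lemma. ∎

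## 4. Uniqueness and Continuity of the Solution Map

*Proof of Theorem 1.2(2).* Let $f$ be a solution on $[0,T]$ with $f^\#\le G'\in L^p_vH^{1/2}_x$. By Proposition 3.3, it suffices to show that $f^\#\le G$.

For regular $G_1$, we have $\|\mathcal B_I(G_1,G_1)\|_X\lesssim_{G_1}|I|$, since $H^2$ is an algebra. By density and (2.7), there is $t_1>0$ such that $\|\mathcal B_I(G',G')\|_X\le\eta$ whenever $|I|\le t_1$.

Suppose $f^\#\le G$ on $[0,\tau]$. Then, up to time $\min\{\tau+t_1,T\}$,

$$
f^\#\le H_0:=G+\mathcal B_{[\tau,\tau+t_1]}(G',G').
$$

By induction, $f^\#\le H_{n+1}:=F+\mathcal B(H_n,H_n)$ on the same interval. Since $\|H_0\|_X\le3\eta$, (2.7) gives $H_n\to G$ in $X$. Hence $f^\#\le G$ on this interval. Starting from $\tau=0$, finitely many steps reach $T$. ∎

*Proof of Theorem 1.2(4).* Let $f_{0,n}\to f_0$ in $Y^{1/2}_r$. Every subsequence has a further subsequence for which

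$$
F=f_0+\sum_n|f_{0,n}-f_0| \tag{4.1}
$$

lies in $Y^{1/2}_r$ and satisfies $\|F\|_X\le2\eta$. Here we use $\||h|\|_{\dot H^s}\le\|h\|_{\dot H^s}$ for $0\le s\le1$.

All the corresponding solutions lie under the single barrier $\mathcal G(F)$. By (3.3) and (3.4), $\sup_{t\ge0}|f_n^\#-f^\#|\to0$ locally in measure. Dominated convergence gives convergence in $E$. ∎

## 5. Persistence of Regularity

In this section $m=\max\{2,p\}$, $r>r_*$ and $\gamma\le\frac12$.

**Lemma 5.1.** *Let $W,G\ge0$.*

1. *For $s_0>1$, there is a bounded bilinear operator $\mathcal K:L^{m,r}\times L^{m,r}\to L^{m,r}$ with non-negative kernel such that, pointwise in $v$,*
$$
\|\mathcal N_IW+W\mathcal A_IG\|_{L^2_x}\le|I|^{1/2}\,\mathcal K\big(\|W\|_{L^2_x},\|G\|_{H^{s_0}_x}\big).
$$
2. *If $\gamma<\frac12$, then $\|\mathcal N_IW\|_{Y^0_r}\lesssim|I|^{1/2}\|W\|_{Y^0_r}\|G\|_{Y^1_r}$.*

*Proof.* Integrate (2.6) without extending the intervals. Then $[g]_n$ is replaced by the supremum of the $L^2$ norms of $g$ on planar rectangles of area $\rho_1\rho_2|I|^2$. On any plane $\Pi$,

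$$
\|g\|_{L^4(\Pi)}^4\le4\|g\|_6^3\|\nabla g\|_2\lesssim\|\nabla g\|_2^4 .
$$

Therefore $\|h\|_2\lesssim|I|^{1/2}(\rho_1\rho_2)^{-1/4}\|f\|_2\|\nabla g\|_2$. The gain term is thus controlled by the velocity operator with kernel $(\rho_1\rho_2)^{3/4}R^{\gamma-1}$.

Let $\sigma=\frac1p+\frac16$. This operator maps $L^m\times L^{1/\sigma}$ and $L^{1/\sigma}\times L^m$ to $L^m$. Indeed, for $\gamma<\frac12$ it is dominated by $\mathcal Q_\sigma$. For $\gamma=\frac12$, Lemma 2.1(2) applies with $\mu=\frac34$. Since $L^{m,r}\subset L^{1/\sigma}$, (2.2) gives the gain estimates in both (1) and (2).

For the loss terms, let $w=\|W\|_{L^2_x}$. By (A.1),

$$
\begin{aligned}
\|G\mathcal A_IW\|_{L^2_x}&\lesssim|I|^{1/2}\int|u-v|^{\gamma-\frac12}\{G(\cdot,v)\}_\omega\,w(u)\,du,\\
\|\mathcal A_IG\|_{L^\infty_x}&\lesssim|I|^{1/2}\int|u-v|^{\gamma-\frac12}\|G(\cdot,u)\|_{H^{s_0}}\,du .
\end{aligned}
$$

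We have $0\le\frac12-\gamma<\frac3{m'}<r+\frac12-\gamma$. So $|u-v|^{\gamma-1/2}\langle u\rangle^{-r}$ is bounded in $L^{m'}_u$, uniformly in $v$. This proves (1).

For (2), Lemma A.1 gives, for every $l<\infty$,

$$
\big\|\{G(\cdot,v)\}_\omega\langle u-v\rangle^{-4/l}\big\|_{L^l_u}\lesssim_l\|G(\cdot,v)\|_{H^1}.
$$

When $\gamma<\frac12$, all the inequalities between exponents above are strict. Hence, for large $l$, the function $|u-v|^{\gamma-1/2}\langle u-v\rangle^{4/l}\langle u\rangle^{-r}$ is uniformly bounded in $L^{l_1}_u$, where $\frac1{l_1}=\frac1{m'}-\frac1l$. Hölder's inequality gives (2). ∎

Consequently, under (1.2), the proofs of (3.2) and (3.3) also work with $Y^0_r$ in place of $Z$. The constants then depend only on $T$ and $\|G\|_{Y_r^{\min\{s,2\}}}$.

*Proof of Theorem 1.3.* Scattering follows from (3.4), since $G\in Y^{\min\{s,2\}}_r$.

**Case A: $s=1$.** Fix $T$. Let $\mathcal E$ be the Banach space of functions $z$ for which $z^\#$ is continuous in $t$ for a.e. $(x,v)$ and $\bar z:=\sup_{t\le T}|z^\#|$ lies in $Y^0_r$. For solutions $f,g$ under a barrier $G\in Y^1_r$, consider the linear equation

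$$
z^\#=\mathcal D_f(0,t)z_0+L_{f,g}z,\qquad L_{f,g}z=\int_0^t\mathcal D_f(\tau,t)\big(Q^+(z,g)+Q^+(f,z)-gA[z]\big)^\#d\tau. \tag{5.1}
$$

The difference $z=g-f$ satisfies it. By Lemma 5.1(2) and the proof of Proposition 3.3, $L_{f,g}$ has norm at most $\frac13$ for an equivalent norm on $\mathcal E$. So (5.1) has a unique solution for each $z_0\in Y^0_r$.

We claim that if $f_{0,n},g_{0,n}\to f_0$ in $Y^1_r$ and $z_{0,n}\to z_0$ in $Y^0_r$, then the solution $z_n$ for $(f_n,g_n,z_{0,n})$ converges in $\mathcal E$ to the solution $z$ for $(f,f,z_0)$.

To prove this, pass to a subsequence as in (4.1), so that there is a common barrier $G\in Y^1_r$. By (3.3), we may also assume that

$$
W_n:=\sup_{t\le T}\max\{|f_n^\#-f^\#|,\ |g_n^\#-f^\#|\}\le G
$$

tends to $0$ a.e. Then $|\mathcal D_{f_n}-\mathcal D_f|\le\min\{1,\mathcal AW_n\}\to0$ a.e. With $I=[0,T]$,

$$
|(L_{f_n,g_n}-L_{f,f})z|\le2\mathcal B_I(\bar z,W_n)+W_n\mathcal A_I\bar z+\min\{1,\mathcal AW_n\}\,\mathcal N_I\bar z .
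$$

The right side tends to $0$ a.e. and is dominated by $2\mathcal N_I\bar z\in Y^0_r$. Likewise, $\mathcal D_{f_n}(0,t)z_{0,n}\to\mathcal D_f(0,t)z_0$ in the norm of $\mathcal E$. The uniform contraction bound now proves the claim.

First apply the claim with $f_n=f$, $g_n=f(t,x+h_n\mathbf e_i,v)$ and $z_n=(g_n-f)/h_n$, where $h_n\to0$. It shows that $\partial_{x_i}f$ lies in $\mathcal E$ and solves (5.1) with $g=f$. Thus $f\in C([0,T];Y^1_r)$. Then apply it with $g_n=f_n$ and $z_n=\partial_{x_i}f_n$. This gives continuity of the solution map.

**Case B: $s>1$.** Fix $1<s_0<\min\{s,2\}$. Let $f,g$ be two solutions, let $G=\mathcal G(f_0+g_0)$, and let $\Gamma=\|G\|_{H^{s_0}_x}$. For an interval $I$ with left endpoint $\tau$, put

$$
a_N(f)=\Big\|\sup_I|P_{>N}f^\#|\Big\|_{L^2_x},\qquad\|f\|_{s,I}=\Big\|\Big(\sum_NN^{2s}a_N(f)^2\Big)^{1/2}\Big\|_{L^{m,r}_v}.
$$

We have $|P_{\le N}h|\lesssim K_N*|h|$, where $K_N=N^3\langle Nx\rangle^{-4}$. Also $\|K_N*G\|_{H^{s_0}_x}\lesssim\Gamma$. Hence (1.3) and Lemma 5.1(1) give

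$$
a_N(f)\le\|P_{>N}f(\tau)\|_{L^2_x}+C|I|^{1/2}\mathcal K\big(a_{N/8}(f),\Gamma\big).
$$

Take the weighted $\ell^2$ sum over $N\le N_0$, using Minkowski's inequality inside $\mathcal K$. This sum lies in $L^{m,r}_v$, because $a_N(f)\lesssim\|G\|_{L^2_x}$. If $|I|$ is small in terms of $s$ and $\|\Gamma\|_{L^{m,r}}$, the last term can be absorbed. Letting $N_0\to\infty$ gives $\|f\|_{s,I}\lesssim\|f(\tau)\|_{Y^s_r}$.

Iteration bounds $\|f\|_{s,[0,T]}$. Dominated convergence then gives $f\in C([0,T];Y^s_r)$.

Now let $z=f-g$. A Littlewood–Paley decomposition gives

$$
\sup_I|z^\#|\lesssim W:=K_1*\sup_I|z^\#|+\sum_{N\ge1}K_N*\sup_I|P_{>N/2}z^\#| .
$$

Since $\|K_N*h\|_{H^{s_0}}\lesssim N^{s_0}\|h\|_2$ for $N\ge1$, the $Y^0_r$ version of (3.3) yields $\|W\|_{Y^{s_0}_r}\lesssim\|z(0)\|_{Y^0_r}+\|z\|_{s,I}$. Applying (1.3) to $Q(z,f)+Q(g,z)$, we find

$$
a_N(z)\le\|P_{>N}z(\tau)\|_{L^2_x}+C|I|^{1/2}\Big[\mathcal K\big(a_{N/8}(z),\Gamma\big)+\mathcal K\big(a_{N/8}(f)+a_{N/8}(g),\|W\|_{H^{s_0}_x}\big)\Big].
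$$

For $|I|$ small in terms of $T$ and the norms of the data, this gives $\|z\|_{s,I}\lesssim\|z(\tau)\|_{Y^s_r}+\|z(0)\|_{Y^0_r}$. Iteration proves the Lipschitz bound. ∎

## 6. Non-uniqueness and Norm Inflation

In this section, the parameter $\varepsilon$ in the definition of $Z$ is fixed sufficiently small.

### 6.1. Absorbing Beams

Let $\gamma<1$ and $m=\max\{2,p\}$. Take non-negative functions $\psi\in C_c^\infty(0,\infty)$, $\chi\in C_c^\infty(\mathbb R^3)$, $\zeta_1\in C^\infty(\mathbb S^2)$ and $\zeta_2\in C_c^\infty(\mathbb R)$, with $\kappa\int\zeta_1=\int\zeta_2=1$. For large $M$, define

$$
b_M(x,u)=|u|^{-2-\gamma}\zeta_1\Big(\frac u{|u|}\Big)\zeta_2\Big(\log\frac{|u|}M\Big)\int\psi(t)\chi(x+tu)\,dt,\qquad\Phi=\kappa\int\zeta_1(\omega)\mathcal R_\omega\chi\,d\omega .
$$

For all $t$, the spatial support of $S(t)b_M$ lies in the closed set $\Sigma=\operatorname{supp}\chi+\mathbb R\operatorname{supp}\zeta_1$.

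By Plancherel, the time integral in $b_M$ has $H^s_x$ norm at most $C(s,\psi,\chi)|u|^{-1/2}$. Hence, for large $M$,

$$
\|b_M\|_{L^{\ell,r}_vH^s_x}=O\big(M^{r+\frac3\ell-\frac52-\gamma}\big),\qquad\|b_M\|_{Y^s_{r_*}}\le C(s,\psi,\chi,\zeta_1)\|\zeta_2\|_{L^m}. \tag{6.1}
$$

In particular, $\|b_M\|_X=O(M^{-1/2})$ and $\|b_M\|_{Y^s_{r_0}}=O(M^{2\varepsilon})$.

A change of variables gives

$$
A[S(t)b_M]=\kappa\int\frac{|u-v|^\gamma}{|u|^{3+\gamma}}\,\zeta_1\zeta_2\int\psi\Big(t+\frac\lambda{|u|}\Big)\chi\Big(x+\lambda\frac u{|u|}\Big)d\lambda\,du .
$$

As $M\to\infty$, this converges locally uniformly to $\psi(t)\Phi(x)$. So, for bounded $I$,

$$
\mathcal A_Ib_M\to\int_I\psi(t)\Phi(x+tv)\,dt\quad\text{locally uniformly.} \tag{6.2}
$$

Finally, suppose the datum is $b_M$ plus a non-negative function that is small in $X$ and bounded in $Y^{1/2}_{r_0}$. Let $f_M$ be the solution and $G_M$ the barrier. Then $\|G_M\|_{Y^0_{r_0}}=O(M^{2\varepsilon})$. The formula for $\Psi$ and Lemma 3.1 show that the beam is hardly depleted:

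$$
f_M^\#\ge b_M-b_M\mathcal AG_M,\qquad\|b_M\mathcal AG_M\|_Z=O(M^{4\varepsilon-\delta_0})\to0. \tag{6.3}
$$

### 6.2. Non-uniqueness at the Endpoint Weight

**Lemma 6.1.** *Let $F',F''\in C_c^\infty$ be non-negative, and let $F=F'+F''$ satisfy $\|F\|_X\le\eta/2$. Suppose that $\operatorname{supp}_xF'\cap\Sigma=\emptyset$ and that $\chi>0$ on $\operatorname{supp}_xF''$. Let $g$ and $f_M$ be the solutions with data $F'$ and $F+b_M$. Given $0<\delta<1\le T$ and $s$, one can choose $\psi$ and $\zeta_2$ so that, for all large $M$,*

$$
\mathcal G(F+b_M)=\mathcal G(F)+b_M+H_M,\qquad\sup_{\delta\le t\le T}|f_M^\#-g^\#|\le b_M+W_M,
$$

*where $\|b_M\|_{Y^s_{r_*}}$, $\|H_M\|_Z$ and $\|W_M\|_Z$ are at most $\delta$.*

*Proof.* Write $G=\mathcal G(F)$ and $G_M=\mathcal G(F+b_M)$. Then

$$
0\le H_M=\mathcal B(G_M,G_M)-\mathcal B(G,G)=\mathcal B(b_M,2G+b_M)+\mathcal B(H_M,G+b_M+G_M).
$$

By (2.7), $\|H_M\|_X=O(M^{-1/2})$. Distribute the weight by (2.2), and absorb the term $C\eta\|H_M\|_{Y^0_{r_0}}$. This gives

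$$
\|H_M\|_{Y^0_{r_0}}\lesssim M^{2\varepsilon-\frac12}+\|\mathcal B(\langle v\rangle^{r_0}b_M,G)\|_{L^m_vL^2_x}.
$$

For the last term, apply Lemma 2.1(1) with $\frac1{q_1}=\frac1m-\delta_1$ and $\frac1{q_2}=\frac1p+\delta_1$, where $\delta_1=\delta_1(\gamma)>0$ is small. Since $G\in Y^{1/2}_r$ for all $r$, (6.1) bounds this term by $O(M^{2\varepsilon-3\delta_1})$. Thus $H_M\to0$ in $Z$.

Choose $\tau\in(0,\delta)$ so small that the following hold for $0\le t\le\tau$:

- $x+tv\notin\Sigma$ on $\operatorname{supp}F'$;
- $\Phi(x+tv)\ge c_0>0$ on $\operatorname{supp}F''$.

Take $\psi$ supported in $(0,\tau)$. Define $h^\#=g^\#$ for $t<\tau$, and $h^\#=\min\{f_M^\#,G\}$ for $t\ge\tau$. Then $\Psi_{F'}h=h^\#$ for $t<\tau$. For $t\ge\tau$,

$$
0\le f_M^\#-h^\#\le b_M+H_M,\qquad|\Psi_{F'}h-h^\#|\le\min\{G,\ |\Psi_{F'}h-f_M^\#|\}.
$$

We compare $\Psi_{F'}h$ with $f_M^\#=\Psi_{F+b_M}f_M$ term by term. Over $[0,\tau]$, each gain integral is at most $\mathcal B_{[0,\tau]}(G,G)+H_M$. Over $[\tau,T]$, the integral of $Q^+(f_M,f_M)^\#-Q^+(h,h)^\#\ge0$ is at most $H_M$. Also $F'\mathcal A_{[0,\tau]}b_M=0$. Estimating the damping factors as in Proposition 3.3, we obtain on $[\tau,T]$

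$$
|\Psi_{F'}h-f_M^\#|\le\mathcal D_{f_M}(0,\tau)F''+\mathcal N_{[0,\tau]}G+\big(b_M+2H_M+G\mathcal AH_M+G\mathcal A_{[\tau,T]}b_M\big).
$$

The bracket tends to $0$ locally in measure. By (6.2) and (6.3), $\int_0^\tau A[f_M]^\#\ge c_0\int\psi-o(1)$ in measure on $\operatorname{supp}F''$. Since $G\in Z$, dominated convergence gives

$$
\limsup_{M\to\infty}\Big\|\sup_{t\le T}|\Psi_{F'}h-h^\#|\Big\|_Z\le e^{-c_0\int\psi}\|F''\|_Z+\|\mathcal N_{[0,\tau]}G\|_Z .
$$

The right side can be made arbitrarily small by taking first $\tau$ small and then $\int\psi$ large. Now (3.2) gives the bound for $W_M=H_M+\sup_{t\le T}|h^\#-g^\#|$.

These choices do not depend on $\zeta_2$. Since $m>1$, we can make $\|\zeta_2\|_{L^m}$ arbitrarily small while keeping $\int\zeta_2=1$. Then (6.1) gives the bound for $b_M$. ∎

*Proof of Theorem 1.4(1).* Let $\theta_j=\mathbf e_1$ for even $j$ and $\theta_j=\mathbf e_2$ for odd $j$. Let $\mathcal C_j$ be the cone of half-angle $\pi/8$ about $-\theta_j$. Start with a small nonzero $0\le b^{(0)}\in C_c^\infty$ whose spatial support lies in $\mathcal C_0$.

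We construct beams $b^{(j)}$ with spatial support in $\mathcal C_j\cap\{|x|\ge\varrho_j\}$. We require that $\varrho_j\ge j$, and that $B(0,\varrho_j/2-1)$ contains the spatial supports of all $b^{(i)}$ with $i<j$.

Given $b^{(0)},\dots,b^{(j-1)}$, put $F'=\sum_{i\le j-2}b^{(i)}$ and $F''=b^{(j-1)}$. Let $\chi$ be positive on $\operatorname{supp}_xF''$ and supported within distance $1$ of it. Let $\zeta_1$ be supported within angle $\pi/16$ of $\theta_j$.

A line through $y\in\mathcal C_{j-1}$ with direction in $\operatorname{supp}\zeta_1$ stays at distance at least $|y|/2$ from the origin. So the corresponding set $\Sigma_j$ misses $B(0,\varrho_{j-1}/2-1)$, and hence misses $\operatorname{supp}_xF'$.

Apply Lemma 6.1 with $T=s=j$ and tolerance $2^{-j}\delta'$, where $\delta'>0$ is small. For large $M$, the beam $b^{(j)}=b_M$ has the required support. Denote the two remainders by $H_j$ and $W_j$.

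Let $f^{(j)}$ be the solution with datum $\sum_{i\le j}b^{(i)}$, and let $f^{(-1)}=0$. Then

$$
\sup_{2^{-j}\le t\le j}|f^{(j)\#}-f^{(j-2)\#}|\le b^{(j)}+W_j. \tag{6.4}
$$

The locally finite sum $f_0=\sum_jb^{(j)}$ is smooth, lies in every $Y^s_{r_*}$, and is small in $Y^{1/2}_{r_*}$. By (6.4), the even and the odd subsequences of $f^{(j)\#}$ converge for a.e. $(x,v)$ and all $t$. Call the limits $f^\#_{\rm ev}$ and $f^\#_{\rm odd}$. All these functions are bounded by

$$
G=\mathcal G(f_0)=\mathcal G(b^{(0)})+\sum_{j\ge1}H_j+\sum_{j\ge1}b^{(j)}\in Y^2_{r_*}.
$$

The first two terms lie in $Z$, and a bounded piece of trajectory meets only finitely many $\Sigma_j$. Hence $\mathcal A_{[0,T]}G<\infty$ a.e. Also $\mathcal B(G,G)\le G<\infty$ a.e. By dominated convergence, both limits are solutions with datum $f_0$.

On $\operatorname{supp}b^{(0)}$, (6.4) gives

$$
f_{\rm ev}^\#(1)-f_{\rm odd}^\#(1)\ge b^{(0)}\exp\big(-\mathcal A\,\mathcal G(b^{(0)})\big)-\sum_{j\ge1}W_j .
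$$

The first term is nonzero and independent of $\delta'$. The sum has $Z$ norm at most $\delta'$. For small $\delta'$, the two solutions are therefore different. ∎

### 6.3. Norm Inflation

*Proof of Theorem 1.4(2).* Fix $0\le\psi\in C_c^\infty(0,T)$ with $\int\psi=1$. Let $F=\chi_0(x)\zeta_0(v)\ge0$ be smooth and compactly supported, with $\|\zeta_0\|_{L^{\max\{2,p\}}}=1$. In each case below we construct a profile $\Phi$ such that, in a limit, the flow multiplies $F$ by $e^{-\Theta}$, where

$$
\Theta(x,v)=\int\psi(t)\Phi(x+tv)\,dt .
$$

As $\zeta_0$ concentrates at $v=0$, the $L^{\max\{2,p\}}_v\dot H^s_x$ norm of $Fe^{-\Theta}$ tends to $\|\chi_0e^{-\Phi}\|_{\dot H^s}$. We will make this large while $\|\chi_0\|_{H^s}$ is small.

**Case A: $\gamma<1$ and $\frac12<s<1$.** Let $\beta=s+r_*-1\in(0,r_*)$. Let $f_M$ be the solution with datum $M^{-\beta}F+b_M$, and let $G_M$ be its barrier. By (6.1) and Proposition 2.3,

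$$
\|G_M\|_X=O(M^{-\beta}+M^{-1/2}),\qquad\|G_M\|_{Y^0_0}=O(M^{-\beta}),\qquad\|G_M\|_{Y^0_{r_0}}=O(M^{2\varepsilon}).
$$

By (2.7), $\mathcal B(G_M,G_M)$ is $o(M^{-\beta})$ in $Y^0_0$ and $o(1)$ in $Z$. Together with (6.3), this gives $\sup_t|f_M^\#-b_M|\to0$ in $Z$. By (6.2), $\int_0^TA[f_M]^\#\to\Theta$ locally in measure. Hence

$$
M^\beta f_M^\#(T)\to Fe^{-\Theta}\quad\text{in }L^1_{\rm loc}.
$$

The rescaled function $\tilde f_M=M^{3+\gamma}f_M(t,Mx,Mv)$ is again a solution, and its datum has uniformly bounded velocity support. The rescaling multiplies the $L^m_v\dot H^s_x$ norm by $M^\beta$, and the $L^m_vL^2_x$ norm by $M^{\beta-s}$. Since $\|b_M\|_{Y^s_0}=O(M^{-r_*})$, we obtain

$$
\limsup_M\|\tilde f_M(0)\|_{Y^s_r}\lesssim\|\chi_0\|_{\dot H^s},\qquad\liminf_M\|\tilde f_M(T)\|_{Y^s_r}\ge\|Fe^{-\Theta}\|_{L^m_v\dot H^s_x}.
$$

Fix a small $\chi_0\ne0$. Choose $\chi$ so that $\mathcal R_{\mathbf e_1}\chi=1+\cos(Nx_2)$ on $\operatorname{supp}\chi_0$. Then

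$$
\|\chi_0\exp(-\mathcal R_{\mathbf e_1}\chi)\|_{\dot H^s}\to\infty\quad\text{as }N\to\infty. \tag{6.5}
$$

As $\zeta_1$ concentrates at $\mathbf e_1$, we have $\Phi\to\mathcal R_{\mathbf e_1}\chi$ in $C^\infty_{\rm loc}$. Choosing $N$, $\zeta_1$, $\zeta_0$ and $M$ in this order completes Case A.

**Case B: $\gamma>\frac12$, or $(\gamma,s)=(\frac12,1)$.** The norm to be inflated is that of $L^{2,r}_vH^s_x$, with $r>1+\gamma$. The auxiliary spaces $Y$ and $Z$ use $m=2$ if $\gamma<1$ and $m=\frac74$ if $\gamma=1$, with $r_0<r$.

Put $V=M\mathbf e_1$, $\lambda=M^{1/2-\gamma}$ and $\Phi=\mathcal R_{\mathbf e_1}\chi$. Fix $0\le\zeta\in C_c^\infty(\mathbb R^3)$ with $\kappa\int\zeta=1$. Let $f_M$ be the solution with datum

$$
c_M+M^{-r}F(x,v-V),\qquad c_M(x,u)=M^{1-\gamma}\zeta(u)\int\psi(t)\chi(x+t(u-V))\,dt .
$$

This describes a fast packet crossing a long, slow cloud. We have $\|c_M\|_\infty=O(M^{-\gamma})$. By Plancherel, for every $s'$,

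$$
\|c_M(\cdot,u)\|_{H^{s'}}=\lambda\zeta(u)\big(\|\psi\|_2\|\Phi\|_{H^{s'}(\mathbb R^2)}+o(1)\big).
$$

As in (6.2), $\mathcal A_{[0,T]}c_M(x,V+v)\to\Theta(x,v)$ locally uniformly. When $\gamma=\frac12$, we require $\|\Phi\|_{H^1(\mathbb R^2)}$ to be small. Then, in all cases, the barrier $G_M$ is small in $Y^{1/2}_{r_0}$ and bounded in $Y^{1/2}_r$ for large $M$.

Let $D_M=\sup_{t\le T}|f_M^\#-c_M|$. Apply (3.2) with $g^\#=c_M$:

$$
\|D_M\|_Z\lesssim M^{k-r}+\|\mathcal B_{[0,T]}(c_M,c_M)+c_M\mathcal A_{[0,T]}c_M\|_Z=O(M^{-1}+M^{-\gamma}\lambda)=o(\lambda).
$$

By (A.1) and (3.1), $\mathcal A_{[0,T]}D_M(x,V+v)$ is $O(\lambda^{-1}\|D_M\|_Z)=o(1)$ in $L^2_{\rm loc}$. Thus $\int_0^TA[f_M]^\#(x,V+v)\,dt\to\Theta$ locally in measure.

Next we show that $M^r\int_0^TQ^+(f_M,f_M)^\#\,dt\to0$ in $L^m_vL^2_x$ on every ball of fixed radius about $V$. For $\gamma>\frac12$ this follows from (2.7), since $\|G_M\|_X\to0$. For $\gamma=\frac12$, use $f_M^\#\le\min\{G_M,c_M+D_M\}$ and (2.2) to bound it by

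$$
C\mathcal B(\langle v\rangle^rG_M,D_M)+C\mathcal B(\langle v\rangle^rG_M,c_M).
$$

Here $p=q=\frac65$, so the first term is $O(\|D_M\|_Z)$ by (2.3) and (2.4). In the second term we have $R\gtrsim M$. We may therefore replace $\mathcal Q_{5/6}$ in (2.4) by $CM^{-1/4}\mathcal Q_{11/12}$, and Lemma 2.1(1) gives $O(M^{-1/4})$.

It follows that $M^rf_M^\#(T,x,V+v)\to Fe^{-\Theta}$ in $L^1_{\rm loc}$. Consequently,

$$
\begin{aligned}
\|f_M(0)\|_{L^{2,r}_vH^s_x}&\le\|\chi_0\|_{H^s}+C\lambda\|\Phi\|_{H^s(\mathbb R^2)}+o(1),\\
\liminf_M\|f_M(T)\|_{L^{2,r}_vH^s_x}&\ge\|Fe^{-\Theta}\|_{L^2_vH^s_x}.
\end{aligned}
$$

If $\gamma>\frac12$, then $\lambda\to0$, and (6.5) completes the proof.

If $(\gamma,s)=(\frac12,1)$, write $y=(x_2,x_3)$, and fix nonzero bump functions $\chi_1(x_1)\ge0$ and $\Phi_0(y)\ge0$. A point has zero $H^1$ capacity in $\mathbb R^2$. So for any $\delta',L>0$, there is $0\le\chi_2\in C_c^\infty(\mathbb R^2)$ with $\|\chi_2\|_{H^1}\le\delta'$ and $\chi_2=L$ near $0$.

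Take $\chi_0=\chi_1\chi_2$ and $\Phi=\delta'\Phi_0(Ny)$. For large $N$,

$$
\|\chi_0\|_{H^1}+\|\Phi\|_{H^1(\mathbb R^2)}\lesssim\delta',\qquad\|\nabla(\chi_0e^{-\Phi})\|_2\gtrsim L\delta' .
$$

Choose $\delta'$ small and then $L$ large. ∎

Theorems 1.2–1.4 together prove Theorem 1.1.

## Appendix A. Trace, Summation and X-ray Estimates

For $g$ on $\mathbb R^3$, let $[g]_n$ be the essential supremum of its $L^2$ norms on planes orthogonal to $n$. Let $\{g\}_\omega$ be the same quantity for lines parallel to $\omega$.

**Lemma A.1.** *The mean of $[g]_n^2$ over any great circle is at most $C\|g\|_{\dot H^{1/2}}^2$. For $l<\infty$ and $s_0>1$,*

$$
\|\{g\}_\omega\|_{L^l(\mathbb S^2)}\lesssim_l\|\nabla g\|_2,\qquad\{g\}_\omega\lesssim\|g\|_{H^{s_0}}.
$$

*For $c\ne0$ and $\omega=c/|c|$,*

$$
\Big\|g\int_Iw(\cdot+tc)\,dt\Big\|_2\le\frac{|I|^{1/2}}{|c|^{1/2}}\{g\}_\omega\|w\|_2,\qquad\Big\|\int_Ig(\cdot+tc)\,dt\Big\|_\infty\le\frac{|I|^{1/2}}{|c|^{1/2}}\{g\}_\omega. \tag{A.1}
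$$

*Proof.* Write $\xi=\xi'+\lambda n$ with $\xi'\perp n$. The integral $\int|\xi'|^{1/2}|\xi|^{-3/2}d\lambda$ is a finite constant. By Plancherel and Cauchy–Schwarz,

$$
[g]_n^2\lesssim\int\Big(\int|\hat g|\,d\lambda\Big)^2d\xi'\lesssim\int|\xi||\hat g|^2\,|\sin\angle(\xi,n)|^{-1/2}\,d\xi .
$$

The last factor has uniformly bounded mean on great circles. This proves the first assertion.

Exchanging the roles of the line and the plane gives, for every $\delta>0$,

$$
\{g\}_\omega^2\lesssim_\delta\int|\xi|^2|\hat g|^2\,|\cos\angle(\xi,\omega)|^{-\delta}\,d\xi .
$$

For $l\ge2$, take $\delta<2/l$ and apply Minkowski's inequality. Using the weight $\langle\xi\rangle^{2s_0}$ in Cauchy–Schwarz instead gives the $H^{s_0}$ bound.

Both inequalities in (A.1) follow from Cauchy–Schwarz in $t$ and a change of variables. They are standard transversality estimates; compare [12, 18]. ∎

The next lemma is the summation argument of Keel and Tao [15].

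**Lemma A.2.** *Let $T_j$, $j\in\mathbb Z$, be multilinear forms with non-negative kernels, and let $0<\bar x_i<1$. Suppose that, for all $(x_i)$ near $(\bar x_i)$,*

$$
T_j(1_{E_1},\dots,1_{E_d})\lesssim\prod_i8^{j(\bar x_i-x_i)}|E_i|^{x_i}.
$$

*Then $\sum_j|T_j(f_1,\dots,f_d)|\lesssim\prod_i\|f_i\|_{L^{1/\bar x_i,s_i}}$, whenever $1\le s_i\le\infty$ and $\sum_i1/s_i\ge1$.*

*Proof.* Let $f_i^*$ be the decreasing rearrangement. Then $|f_i|\le\sum_lf_i^*(8^l)1_{E_{i,l}}$ for sets with $|E_{i,l}|\le8^{l+1}$. The numbers $c_{i,l}=8^{l\bar x_i}f_i^*(8^l)$ have $\ell^{s_i}$ norm comparable to the Lorentz norm of $f_i$.

For each $(j,l_1,\dots,l_d)$, choose $x_i=\bar x_i-\epsilon\operatorname{sgn}(l_i-j)$ with a fixed small $\epsilon>0$. The sum is then at most

$$
C\sum_j\prod_i\sum_l8^{-\epsilon|l-j|}c_{i,l}.
$$

Young's and Hölder's inequalities for sequences finish the proof. ∎

**Theorem A.3** (Christ [9]). *The X-ray transform $\mathcal R_\omega h(y)=\int_{\mathbb R}h(y+t\omega)\,dt$ on $\mathbb R^3$ satisfies*

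$$
\int_{\mathbb S^2}\int_{\omega^\perp}|\mathcal R_\omega h(y)|^4\,dy\,d\omega\lesssim\|h\|_{L^2(\mathbb R^3)}^4 .
$$
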